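\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ex}{\operatorname{ex}}
\title{A vertex-isoperimetric theorem for antipodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of the hypercube $Q_n=\{-1,1\}^n$ is antipodal if $A=-A$. Ellis and Leader solved the edge-isoperimetric problem for antipodal sets. We consider the vertex-isoperimetric problem, and prove that two antipodal Hamming balls of radius $r$ have the smallest neighbourhood among the antipodal sets of their size whenever $r\le n/2-C\sqrt n$, where $C$ is an absolute constant. There are no other extremal sets. The range is best possible up to the value of $C$, as the statement fails for $r$ close to $n/2-0.4\sqrt n$.

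For smaller radii we prove a much more general result: in the quotient of $Q_n$ by any linear code of minimum distance $d$, the balls of size at most $2^{cd}$ are the unique sets of their size with the smallest neighbourhood.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ has vertex set $\{-1,1\}^n$, and the distance $d(x,y)$ is the number of coordinates in which $x$ and $y$ differ. The \textit{neighbourhood} of $A\subseteq Q_n$ is $N(A)=\{x:d(x,A)\le1\}$. We write $B(z,r)=\{x:d(x,z)\le r\}$ for a Hamming ball, and $f_r=f_{n,r}=\sum_{i\le r}\binom ni$ for its size. The vertex-isoperimetric problem in $Q_n$ was solved by Harper, whose result we need in the following form.

\begin{thm}[Harper \cite{Harper}]\label{thm:harper}
Let $1\le m\le2^n$. Among the sets $A\subseteq Q_n$ of size $m$, the minimum of $|N(A)|$ is attained by a set with $B(z,s-1)\subseteq A\subseteq B(z,s)$ for some $z$ and some $s\ge1$.
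\end{thm}

It is known that a ball is the only extremal set of its size. Uniqueness for other sizes was studied by R\"aty \cite{Raty}, and stability by Keevash and Long \cite{KL} and by Przykucki and Roberts \cite{PR}.

We say that $A$ is \textit{antipodal} if $A=-A$. Antipodal sets correspond to subsets of the folded cube, which is the discrete analogue of real projective space. Their isoperimetric problem has been studied in several settings. On the sphere it was solved by Viana \cite{Viana}. In Gauss space, Barchiesi and Julin \cite{BJ} proved that two opposite half-spaces are optimal when the measure is sufficiently small. For the edge boundary in $Q_n$, Ellis and Leader \cite{EL} found the exact answer, and in particular showed that two antipodal subcubes are optimal.

In this paper we consider the corresponding question for the vertex boundary: for which $r$ are two antipodal balls of radius $r$ optimal? To our knowledge, exact results on the vertex problem have been available only for sets of size $O(n)$, from work on the connectivity of folded cubes (see e.g.\ \cite{ZZ}). The usual compressions do not preserve antipodality. The stability theorems do not apply either, since they describe sets whose boundary is smaller than that of two distant balls. Our main result answers the question up to the constant in the second-order term.

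\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $1\le r\le n/2-C\sqrt n$, and let $A\subseteq Q_n$ be a non-empty antipodal set with $|A|\le2f_r$. Then
\[
|N(A)|\ge\frac{f_{r+1}}{f_r}|A|,
\]
with equality if and only if $A=B(z,r)\cup B(-z,r)$ for some $z$.
\end{thm}

Note that the range of Theorem \ref{thm:main} reaches sets which occupy a constant proportion of the cube. Passing to complements gives a result for large sets.

\begin{cor}\label{cor:band}
Let $r$ be as in Theorem \ref{thm:main}, and let $A$ be antipodal with $|A|=2^n-2f_{r+1}$. Then $|N(A)|\ge2^n-2f_r$, with equality if and only if $A=\{x:r+1<d(x,z)<n-r-1\}$ for some $z$.
\end{cor}

One might expect two balls to remain optimal for as long as their neighbourhoods are disjoint. This turns out to be false.

\begin{prop}\label{prop:example}
If $n$ is sufficiently large and $n/2-0.4\sqrt n\le r\le n/2-2$, then there is an antipodal set $A$ with $|A|=2f_r$ and $|N(A)|<2f_{r+1}$.
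\end{prop}

It is natural to ask what happens for larger groups of translations. A \textit{linear code} is a non-trivial subgroup $\Gamma$ of $\{-1,1\}^n$ under coordinatewise multiplication. Its \textit{minimum distance} is the least distance between two of its elements. We say that $A$ is \textit{$\Gamma$-invariant} if $\Gamma A=A$. Thus antipodal sets are the invariant sets of a code with two elements and minimum distance $n$. In the next theorem there is no restriction on the size of $\Gamma$.

\begin{thm}\label{thm:codes}
There is an absolute constant $c_0>0$ such that the following holds. Let $\Gamma$ be a linear code of minimum distance $d$, and let $r\ge1$ satisfy $f_r\le2^{c_0d}$. If $A$ is a non-empty $\Gamma$-invariant set with $|A|\le|\Gamma|f_r$, then $|N(A)|\ge(f_{r+1}/f_r)|A|$, with equality if and only if $A=\Gamma B(z,r)$ for some $z$.
\end{thm}

We do not determine the exact minimum for sizes between $2f_r$ and $2f_{r+1}$, nor the extremal antipodal sets of density close to $1/2$.

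The proofs have a common outline. As in Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}, we pass to a minimal set with small expansion. We show that most of this set lies close to a single orbit of $\Gamma$. For this we condition on a few coordinates and keep track of the entropy, a technique used for example in \cite{Austin,RT}. We then show that the rest of the set is empty, by combining a stability estimate with a discrete form of the truncation argument of geometric measure theory (see \cite{Morgan}). The stability estimates use the device of averaging the sizes of sections over all directions, together with the local LYM inequality, which appears in \cite[Lemma 19]{Raty}; compare also \cite{KL}.

The paper is organised as follows. Section 2 contains the proof of Proposition \ref{prop:example}, and Section 3 some preliminary results. In Section 4 we prove Theorem \ref{thm:codes}. In Section 5 we prove a stability result for large balls, and in Section 6 we use it to prove Theorem \ref{thm:main}.

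\section{A construction near the middle layer}

In this section we prove Proposition \ref{prop:example}. Let $k=\lfloor n/2\rfloor$, and define $\pi:Q_n\to Q_k$ by
\[
\pi(x)=(x_1x_2,\,x_3x_4,\dots,\,x_{2k-1}x_{2k}).
\]
Every fibre of $\pi$ is antipodal and has size $2^{n-k}$, and $\pi$ does not increase distances. Let $S\subseteq Q_k$ have the smallest neighbourhood among the sets of size $\lceil2f_r/2^{n-k}\rceil$, and let $A$ be an antipodal subset of $\pi^{-1}(S)$ of size $2f_r$.

The difference $|N(S)|-|S|$ is at most the bandwidth of $Q_k$, which equals $\sum_{j<k}\binom j{\lfloor j/2\rfloor}=(1+o(1))\binom k{\lfloor k/2\rfloor}$ by \cite{Harper}. Hence
\[
|N(A)|-|A|\le2^{n-k}\bigl(|N(S)|-|S|+1\bigr)\le(\sqrt2+o(1))\binom n{\lfloor n/2\rfloor}.
\]
On the other hand,
\[
2f_{r+1}-2f_r=2\binom n{r+1}\ge(2e^{-0.32}-o(1))\binom n{\lfloor n/2\rfloor}.
\]
Since $2e^{-0.32}>1.45>\sqrt2$, the proposition follows. \hfill$\square$

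\section{Preliminary results}

From now on $c$ and $C$ denote positive absolute constants which may change from line to line, and $a\asymp b$ means that $cb\le a\le Cb$. Logarithms are natural, and $a_+=\max(a,0)$. Set
\[
J(b)=\tfrac12(1+b)\log(1+b)+\tfrac12(1-b)\log(1-b).
\]
A random sign with mean $b$ has entropy $\log2-J(b)$. The function $J$ is convex and even, and $b^2/2\le J(b)\le b^2$.

For $0\le s\le n/2$ let $t_s=\max(n-2s,\sqrt n)$. We use the standard binomial estimates
\begin{equation}\label{eq:bin1}
f_s\asymp\frac n{t_s}\binom ns,\qquad\sum_{j\le s}f_j\asymp\frac n{t_s}f_s,
\end{equation}
\begin{equation}\label{eq:bin2}
0\le\log(2^n/f_s)-nJ(1-2s/n)\le C\log(2+t_s/\sqrt n).
\end{equation}

Write a real number $m\in[0,2^n]$ as $m=f_{s-1}+\varphi\binom ns$ with $0\le\varphi\le1$, where $f_{-1}=0$. We call $s$ the \textit{level} of $m$, and we take $s\ge1$ when $m\ge1$. Define
\begin{gather*}
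L_n(m)=f_s+\varphi\binom n{s+1},\qquad q_n(m)=\varphi(1-\varphi)\binom ns,\\
T_n(m)=(1-\varphi)\binom{n-1}{s-1}+\varphi\binom{n-1}s.
\end{gather*}
These functions are continuous. On level $s$ the slope of $L_n$ is $\lambda_s=(n-s)/(s+1)$, and the slope of $T_n$ is $1-2s/n$. In particular $L_n$ is concave.

It is helpful to think of $m$ as the mass of the \textit{fractional ball} which has weight $1$ on $B(z,s-1)$ and weight $\varphi$ on the next layer. In every direction its two sections have masses
\[
m^+=f_{n-1,s-1}+\varphi\binom{n-1}s,\qquad m^-=f_{n-1,s-2}+\varphi\binom{n-1}{s-1}.
\]
For $s\ge1$, Pascal's rule gives $T_n(m)=m^+-m^-$ and
\begin{equation}\label{eq:pascal}
L_{n-1}(m^-)=m^+,\qquad F_n(m)=F_{n-1}(m^+)+F_{n-1}(m^-)\quad\text{for }F\in\{L,q,T\}.
\end{equation}

A \textit{section} of a set $U\subseteq Q_n$ is obtained by fixing some coordinates. Its neighbourhood is always taken in the cube on the remaining coordinates. If $U_+$ and $U_-$ are the two sections in one direction, labelled so that $|U_+|\ge|U_-|$, then
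\begin{equation}\label{eq:sections}
|N(U)|\ge|N(U_+)|+\max\bigl(|N(U_-)|,|U_+|\bigr).
\end{equation}
For non-empty $U\subseteq Q_n$, define the \textit{excess} of $U$ by $\ex(U)=|N(U)|-L_n(|U|)$.

\begin{lem}\label{lem:basic}
Let $U\subseteq Q_n$ have size $m\ge1$ and level $s\le n/2$.
\begin{enumerate}
\item We have $\ex(U)\ge nq_n(m)/(s+1)^2$.
\item Let $m^-+\delta_i$ be the size of the smaller section of $U$ in direction $i$. Then there is $z$ with $\sum_{x\in U}(d(x,z)-s)_+\le\sum_i\delta_i$.
\item We have $L_n(m)-\lambda_sm\asymp nf_s/(st_s)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm:harper} we have $|N(U)|\ge f_s+|\partial^+\mathcal A|$, where $\mathcal A$ is a family of $s$-sets of density $\varphi$ and $\partial^+$ denotes the upper shadow. We use Tanner's eigenvalue argument \cite{Tanner}. The two largest squared singular values of the inclusion matrix between layers $s$ and $s+1$ are $(s+1)(n-s)$ and $s(n-s-1)$, and these differ by $n$. Hence the Cauchy--Schwarz inequality gives
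\[
(n-s)^2|\mathcal A|^2\le|\partial^+\mathcal A|\,|\mathcal A|\bigl((s+1)(n-s)-n(1-\varphi)\bigr).
\]
Thus $|\partial^+\mathcal A|\ge\lambda_s|\mathcal A|+n(1-\varphi)|\mathcal A|/(s+1)^2$, which proves the first part.

For the second part, let $z$ be the coordinatewise majority of $U$. Then $\sum_{x\in U}(d(x,z)-s)=nm^--sm+\sum_i\delta_i$. The same count for the fractional ball shows that $nm^--sm=-\sum_{x\in Q_n}(s-d(x,z))_+$, and the claim follows.

Finally, we have
\[
L_n(m)-\lambda_sm=1+\sum_{i<s}(\lambda_i-\lambda_s)\binom ni=\frac1{s+1}\sum_{j\le s}f_{n+1,j}.
\]
Since $f_{n+1,j}\asymp f_{n,j}$, the third part follows from (\ref{eq:bin1}).
\end{proof}

For a given radius $r$, set
\[
\kappa=f_{r+1}/f_r,\qquad\Phi(U)=|N(U)|-\kappa|U|.
\]
The ratio $L_n(m)/m$ is strictly decreasing, and it equals $\kappa$ at $m=f_r$. Hence for $1\le|U|\le f_r$ we have
\begin{equation}\label{eq:phi}
\Phi(U)\ge\ex(U)\ge0,\qquad\text{and }\Phi(U)>0\text{ if }|U|<f_r.
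\end{equation}

Let $\Gamma$ be a linear code of minimum distance $d\ge2r+3$, so that $\Phi(\Gamma B(z,r))=0$. We call $A$ \textit{critical} if it is minimal under inclusion among the non-empty $\Gamma$-invariant sets with $|A|\le|\Gamma|f_r$ and $\Phi(A)\le0$. Each such set contains a critical set, and $\Gamma B(z,r)$ has the largest permitted size. So in order to prove Theorems \ref{thm:main} and \ref{thm:codes}, it suffices to show that every critical set has the form $\Gamma B(z,r)$.

Given a critical set $A$, a centre $z$ and an integer $0\le j<d/2$, define
\[
U_j=A\cap B(z,j),\qquad W_j=A\setminus\Gamma U_j,\qquad u_j=|U_j|,\qquad w_j=|W_j|/|\Gamma|.
\]
Thus $u_j+w_j=|A|/|\Gamma|\le f_r$. We write $u_j(z)$ and $w_j(z)$ when the centre needs to be shown.

\begin{lem}\label{lem:cut}
If $A$ is critical and $j+2<d/2$, then both $\Phi(U_j)$ and $\Phi(W_{j+2})/|\Gamma|$ are at most $\kappa(u_{j+2}-u_j)=\kappa(w_j-w_{j+2})$.
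\end{lem}

\begin{proof}
The sets $N(\gamma U_j)$ for $\gamma\in\Gamma$, together with $N(W_{j+2})$, are pairwise disjoint subsets of $N(A)$. Hence
\[
|\Gamma|\Phi(U_j)+\Phi(W_{j+2})\le\Phi(A)+\kappa|\Gamma|(u_{j+2}-u_j).
\]
Criticality gives $\Phi(W_{j+2})\ge\Phi(A)$, which implies the first bound. The second follows from $\Phi(U_j)\ge0\ge\Phi(A)$.
\end{proof}

\section{Sets invariant under a linear code}

In this section we assume that $1\le r\le cn$ for a sufficiently small $c$, and we set $\ell=\log(en/r)$. Lemma \ref{lem:basic} gives $\lambda_r\le\kappa\le\lambda_r+C/r$, and in particular $\kappa\asymp n/r$.

\begin{lem}\label{lem:small}
Let $U\subseteq Q_n$ have size $m$, where $1\le m\le f_r$.
\begin{enumerate}
\item We have $\Phi(U)\ge(c\kappa/r)\,m(1-m/f_r)$.
\item We have $\log(f_r/m)\le C\ell\bigl(1+r\Phi(U)/(\kappa m)\bigr)$.
\item If $m\ge f_r/2$, then there is $z$ with $\sum_{x\in U}(d(x,z)-r)_+\le Cr^2\Phi(U)$.
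\end{enumerate}
\end{lem}

\begin{proof}
Let $s\le r$ be the level of $m$. If $s<r$, then
\[
\Phi(U)\ge(\lambda_s-\kappa)m\ge c\kappa(r-s)m/r.
\]
This proves the first part in this case. It also proves the second part for all $s$, because $f_r/f_{s-1}\le2(en/r)^{r-s+1}$. If $s=r$, then Lemma \ref{lem:basic} gives
\[
\Phi(U)\ge(\kappa-\lambda_r)(f_r-m)+\frac n{(r+1)^2}\varphi(1-\varphi)\binom nr.
\]
Here $(\kappa-\lambda_r)f_r\ge cf_r/r\ge cnf_{r-1}/r^2$ and $1-\varphi\ge1-m/f_r$, so the first part follows.

Now let $m\ge f_r/2$, so that $s=r$. By Lemma \ref{lem:basic} it suffices to show that $\delta_i\le Cr^2\Phi(U)/n$ for every $i$. Write the size of the smaller section in direction $i$ as $|U_-|=f_{n-1,r-1}+a$. Then $\delta_i\le a+f_r-m$, and $f_r-m\le Cr^2\Phi(U)/n$ by the first part. So we may assume that $a>0$.

In this case $|U_-|\ge m^-$. Concavity and (\ref{eq:pascal}) give $L_{n-1}(|U_+|)+L_{n-1}(|U_-|)\ge L_n(m)$, and hence $\ex(U)\ge\ex(U_-)$ by (\ref{eq:sections}). Since $|U_-|\le f_r/2$, we have $a\le\frac12\binom{n-1}r$. Thus Lemma \ref{lem:basic} gives $\Phi(U)\ge\ex(U_-)\ge cna/r^2$, as required.
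\end{proof}

Next we show that a set of nearly optimal expansion has a large part inside a small ball.

\begin{lem}\label{lem:cluster}
Suppose that $1\le|U|\le f_r$ and $\Phi(U)\le\eta\kappa|U|$, where $0\le\eta\le1$. Then some ball of radius at most $Cr\ell$ contains at least $f_r\exp(-C\ell(\eta r+1))$ points of $U$.
\end{lem}

\begin{proof}
Let $k=\lceil(\eta r+1)n/(10r)\rceil\le n/4$. Set $n'=n-k$ and $r'=r+\lceil kr/n\rceil+1\le4r$. Then
\[
f_{n',r'}\ge10^{r'-r}\binom{n'}r\ge10^{r'-r}e^{-2kr/n}\binom nr\ge f_r.
\]
Also $\kappa'=f_{n',r'+1}/f_{n',r'}$ is at least $(n'-r')/(r'+1)$, so $\kappa/\kappa'\le1+C(\eta+1/r)$.

Let $x$ be uniform on $U$, and let $K$ be any set of $k$ coordinates. Write $U_y$ for the section given by $x_K=y$. We apply the second part of Lemma \ref{lem:small} to every non-empty $U_y$, with parameters $n'$ and $r'$, and average over $y=x_K$. Since $\sum_y|N(U_y)|\le(1+\eta)\kappa|U|$, we obtain
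\begin{equation}\label{eq:theta}
\log(f_r/|U|)+H(x_K)=\E\log(f_r/|U_{x_K}|)\le\Theta,\qquad\text{where }\Theta=C\ell(\eta r+1).
\end{equation}
Here $H$ denotes entropy.

Choose the elements of $K$ one at a time, each time maximising the conditional entropy of the new coordinate. By (\ref{eq:theta}), some initial part $K_0$ of $K$ satisfies $H(x_i\mid x_{K_0})\le\Theta/k\le C\ell r/n$ for every $i$. Let $z(y)$ be the coordinatewise majority of the points of $U$ with $x_{K_0}=y$. Then $\PP(x_i\ne z(x_{K_0})_i)\le H(x_i\mid x_{K_0})$, and hence $\E\,d(x,z(x_{K_0}))\le Cr\ell$.

Note that (\ref{eq:theta}) holds for $K_0$ as well. By Markov's inequality, with probability at least $1/2$ we have both $d(x,z(x_{K_0}))\le4Cr\ell$ and $|U_{x_{K_0}}|\ge f_re^{-4\Theta}$. So some section of size at least $f_re^{-4\Theta}$ has at least half of its points in a ball of radius $4Cr\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codes}]
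Let $A$ be critical, and let $R=\lfloor d/20\rfloor$. By taking $c_0$ small, we may assume that $r/n$ and $r\ell/R$ are smaller than any given absolute constant.

First choose $z$ to maximise $u_R(z)$, and write $u_R=f_re^{-D}$. Then $D\le\log f_r\le r\ell$. There is $j\in[R,3R]$ with $u_{j+2}\le e^{D/R}u_j$, and Lemma \ref{lem:cut} gives $\Phi(U_j)\le(2D/R)\kappa u_j$. Applying Lemma \ref{lem:cluster} to $U_j$ and using the choice of $z$, we obtain
\[
D\le C\ell(2Dr/R+1)\le D/2+C\ell.
\]
Thus $D\le C\ell$.

For any centre and any $j\le6R$, Lemmas \ref{lem:cut} and \ref{lem:small} give
\begin{equation}\label{eq:logistic}
u_{j+2}-u_j\ge(c/r)\,u_j(1-u_j/f_r).
\end{equation}
Since $D\le C\ell$, it follows that $u_{2R}\ge f_r/2$.

Now choose $z$ afresh so as to minimise $w_{2R}(z)$. We still have $u_{2R}\ge f_r/2$. Since $w_j\le f_r-u_j$, (\ref{eq:logistic}) implies that $w_{4R}\le e^{-cR/r}w_{2R}$. Choose $j\in[4R,6R]$ with $w_j-w_{j+2}\le w_{4R}/R$, so that $\Phi(U_j)\le\kappa w_{4R}/R$. By the third part of Lemma \ref{lem:small}, there is $z'$ with
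\[
|U_j\setminus B(z',2R)|\le Cr^2\Phi(U_j)/R\le C\kappa w_{4R}.
\]
Hence
\[
w_{2R}(z')\le w_j+C\kappa w_{4R}\le C(n/r)e^{-cR/r}w_{2R}(z)\le w_{2R}(z)/2.
\]
By the choice of $z$ we must have $w_{2R}(z)=0$. So $A=\Gamma U_{2R}$, and $\Phi(U_{2R})\le0$ by Lemma \ref{lem:cut}. Lemma \ref{lem:small} now shows that $U_{2R}$ has size $f_r$ and lies in a ball of radius $r$, which completes the proof.
\end{proof}

\section{A stability result}

Theorem \ref{thm:codes} implies Theorem \ref{thm:main} when $r\le p_0n$, for some absolute constant $p_0>0$. For the rest of the paper we assume that $r\ge p_0n$. We set
\[
t=n-2r,\qquad\tau=t/n,
\]
and assume that $\tau^2n=t^2/n$ exceeds a sufficiently large constant. Note that $\kappa\le C$. We start with two estimates for the function $L_n$.

\begin{lem}\label{lem:ratio}
If $U$ is non-empty and $|U|=f_re^{-\Lambda}$ with $\Lambda\ge0$, then $\Phi(U)\ge c(\sqrt{1+\Lambda}-1)|U|/t$. If $f_r\le|U|\le2f_r$ and $\Phi(U)\le0$, then $\ex(U)\le C|U|/t$.
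\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}, on level $s$ the derivative of $L_n(m)/m$ with respect to $-\log m$ has order $nf_s/(st_sm)$. For $f_r\le m\le2f_r$ this has order $1/t$, which proves the second statement. For $m=f_re^{-u}$ with $u\ge0$ it is at least $c/t_s$. By (\ref{eq:bin2}) we have
\[
t_s^2\le n+2n\log(2^n/m)\le Ct^2(1+u),
\]
and integrating over $0\le u\le\Lambda$ proves the first statement.
\end{proof}

The aim of this section is to prove the following result. It is important that its constants do not depend on $n$ or $r$.

\begin{prop}\label{prop:stable}
Let $f_r/2\le|U|\le f_r$, and suppose that $\ex(U)\le\theta|U|/t$, where $0<\theta\le c$. Then there is $z$ with
\[
\sum_{x\in U}(d(x,z)-r)_+\le C\theta\log(1/\theta)\,t|U|.
\]
\end{prop}

We will fix the coordinates one at a time. Call a set $V\subseteq Q_{n'}$ \textit{regular} if $(1-c_1)n\le n'\le n$ and the density $|V|/2^{n'}$ is within a factor $\exp(c_1\tau^2n)$ of $f_r/2^n$. If the constant $c_1$ is small enough, then (\ref{eq:bin1}) and (\ref{eq:bin2}) show that the level $s$ of a regular set satisfies
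\begin{equation}\label{eq:regular}
s\asymp n,\qquad n'-2s\asymp t,\qquad T_{n'}(|V|)\asymp\binom{n'-1}{s+a}\asymp\tau|V|\quad(|a|\le2).
\end{equation}
For $V\subseteq Q_{n'}$ we write $T(V)=T_{n'}(|V|)$. Define
\[
G_{n'}=L_{n'}+\frac{q_{n'}}{10n},\qquad\ex'(V)=|N(V)|-G_{n'}(|V|).
\]
For non-empty sets of level at most $n'/2$, Lemma \ref{lem:basic} gives $0.9\ex(V)\le\ex'(V)\le\ex(V)$.

\begin{lem}\label{lem:step}
There is $c_2>0$ such that the following holds. Let $V$ be a regular set of size $m$ with $\ex(V)\le c_2\tau m$. Let $V_+$ and $V_-$ be its sections in any direction, and set $\delta=|V_-|-m^-$. Then $|V_-|\ge cm$ and $|V_+|-|V_-|\le C\tau m$. Furthermore,
\begin{gather}
\ex'(V_+)+\ex'(V_-)+c|\delta|/n\le(1+C/n)\ex'(V),\label{eq:step1}\\
|T(V_+)+T(V_-)-T(V)|\le C|\delta|/n.\label{eq:step2}
\end{gather}
\end{lem}

\begin{proof}
Write $T=T(V)$, so that $|V_+|-|V_-|=T-2\delta$. If $\delta<0$, then (\ref{eq:pascal}) and (\ref{eq:sections}) give
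\[
|N(V)|\ge L_{n'-1}(m^+)+m^++|\delta|=L_{n'}(m)+|\delta|.
\]
So in all cases $-\ex(V)\le\delta\le T/2$. If $c_2$ is small, then by (\ref{eq:regular}) both sections have level between $s-2$ and $s+1$, and the bounds on their sizes follow. On these four levels the slopes of $T_{n'-1}$ and of $G=G_{n'-1}$ vary by at most $C/n$. Together with (\ref{eq:pascal}), this proves (\ref{eq:step2}).

By (\ref{eq:sections}), we have $\ex'(V)-\ex'(V_+)-\ex'(V_-)\ge\psi(\delta)$, where
\[
\psi(u)=G(m^+-u)+G(m^-+u)-G_{n'}(m).
\]
Note that $\psi(0)=0$ by (\ref{eq:pascal}). If $\delta<0$, then $\psi(\delta)\ge-C|\delta|/n$ and $|\delta|\le\ex(V)$, so (\ref{eq:step1}) holds.

Suppose that $\delta\ge0$. Inside each of the four levels we have $G''\le-c/(nT)$. Between two levels $G'$ jumps downwards, because the slope of $L_{n'-1}$ drops by at least $1/n$ while the slope of $q_{n'-1}$ rises by $2$. Hence $\psi'(u)\ge c(T-2u)/(nT)$ for almost all $u\in[0,T/2]$. Thus $\psi(\delta)\ge c\delta/n$, and (\ref{eq:step1}) holds in this case too.
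\end{proof}

Let $x$ be uniform on a set $U\subseteq Q_n$, and let $i_1,\dots,i_n$ be an independent uniformly random ordering of the coordinates. Set
\[
b_j=\E(x_{i_{j+1}}\mid i_1,\dots,i_{j+1},x_{i_1},\dots,x_{i_j}),\qquad\omega_j=\E|b_j|.
\]
By Jensen's inequality, $\omega_j$ is non-decreasing in $j$.

There is a second way to write $\omega_j$. For a set $K$ of coordinates and $i\notin K$, define a function on $\{-1,1\}^K$ by
\[
\beta_{K,i}(y)=\frac{2^{|K|}}{|U|}\sum_{x\in U,\ x_K=y}x_i.
\]
Then $\omega_j$ is the mean of $|\beta_{K,i}(y)|$ when $K$ of size $j$, $i$ and $y$ are all chosen uniformly. Let $\zeta_j$ be the mean, over the same choices, of the distance from $|\beta_{K,i}(y)|$ to the interval $[c_3\tau,C_3\tau]$. The constants $c_3$ and $C_3$ are fixed in the next proof.

\begin{lem}\label{lem:tree}
Let $f_r/2\le|U|\le2f_r$, and set $\varepsilon=\ex(U)/|U|$ and $\tau_0=T(U)/|U|$. Let $1\le h\le c\tau^2n$ and $1\le k\le ch/\tau^2$, and set
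\[
\alpha=\min\bigl(1,\ 2\exp(-ch^2/(k\tau^2))+C\varepsilon/\tau\bigr).
\]
Then
\[
\sum_{j<k}|\omega_j-\tau_0|\le Cn\varepsilon+Ck\tau\alpha\log(e/\alpha).
\]
If $h=1$, then the same bound holds for $\sum_{j<k}\zeta_j$.
\end{lem}

\begin{proof}
Let $V_j$ be the section of $U$ which agrees with $x$ on $i_1,\dots,i_j$. Set $g_j=2^j|V_j|/|U|$ and $\tau_j=T(V_j)/|V_j|$. Let $S$ be the first $j$ for which $|\log g_j|>h$ or $\ex(V_j)>c_2\tau|V_j|$. Lemma \ref{lem:step} applies to $V_j$ whenever $j<\min(S,k)$, and in that case $\bigl||b_j|-\tau_j\bigr|=2|\delta|/|V_j|$.

Fix the ordering, and let $E_j$ be the sum of $\ex'(V)$ over all sections $V$ which can occur as $V_{\min(j,S)}$. Summing (\ref{eq:step1}) gives
\[
E_{j+1}+\frac{c|U|}n\,\E\bigl(\bigl||b_j|-\tau_j\bigr|\,;\,S>j\bigr)\le(1+C/n)E_j.
\]
Hence $E_j\le C\varepsilon|U|$ for all $j\le k$, and
\begin{equation}\label{eq:tree1}
\sum_{j<k}\E\bigl(\bigl||b_j|-\tau_j\bigr|\,;\,S>j\bigr)\le Cn\varepsilon.
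\end{equation}

The bound on $E_k$ shows that the probability of stopping by time $k$ because of a large excess is at most $C\varepsilon/\tau$. Before time $S$, the increments of $\log g_j$ have absolute value at most $C\tau$ and conditional mean between $0$ and $C\tau^2$. So Azuma's inequality gives $\PP(S\le k)\le\alpha$. By (\ref{eq:step2}) and (\ref{eq:tree1}) we have $|\E\tau_{\min(j,S)}-\tau_0|\le C\varepsilon$. Since $\tau_S\le C\tau$ when $S\le k$, it follows that
\begin{equation}\label{eq:tree2}
|\E(\tau_j\,;\,S>j)-\tau_0|\le C\varepsilon+C\tau\alpha.
\end{equation}

It remains to deal with the event $S\le j$, and here we use the random ordering. Condition on the first $j$ coordinates and their values. By subadditivity of entropy, the mean of $b_j^2/2$ over the choice of $i_{j+1}$ is at most $\log(2^{n-j}/|V_j|)/(n-j)$. So the mean of $|b_j|$ is at most $C\tau(1+(\log(1/g_j))_+)$. Since $\PP(g_j<e^{-u})\le e^{-u}$ for all $u\ge0$, we obtain
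\begin{equation}\label{eq:tree3}
\E(|b_j|\,;\,S\le j)\le C\tau\alpha\log(e/\alpha).
\end{equation}
Combining (\ref{eq:tree1}), (\ref{eq:tree2}) and (\ref{eq:tree3}) proves the first statement.

Now let $h=1$. We have $|\beta_{K,i}(y)|=g_j|b_j|$, and $g_j$ is the density of the law of $x_K$ with respect to the uniform measure. When $S>j$, (\ref{eq:regular}) shows that $g_j\tau_j\in[c_3\tau,C_3\tau]$ for suitable $c_3$ and $C_3$. So these $y$ contribute at most $Cn\varepsilon$ to $\sum_j\zeta_j$, by (\ref{eq:tree1}). Since $g_S\ge c$, the remaining $y$ have uniform measure at most $C\alpha$. Their contribution to $\zeta_j$ is therefore at most $C\tau\alpha$ plus the quantity in (\ref{eq:tree3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
In the notation of Lemma \ref{lem:basic} we have $\sum_i\delta_i=n|U|(\tau_0-\omega_0)/2$. So it suffices to prove that
\begin{equation}\label{eq:goal}
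\tau_0-\omega_0\le C\Xi,\qquad\text{where }\Xi=\tau\theta\log(1/\theta).
\end{equation}
Note that $n\varepsilon\le\theta/\tau$ and $\varepsilon/\tau\le\theta$. Let $h=1$ and $k=\lfloor c/(\tau^2\log(1/\theta))\rfloor$, where $c$ is small. If $k<3$, then (\ref{eq:step1}) applied to $U$ gives $\tau_0-\omega_0\le Cn\varepsilon\le C\Xi$, and we are done. Otherwise Lemma \ref{lem:tree} applies with $\alpha\le C\theta$. By averaging, there is $j$ with $1\le j<k/2$ and
\begin{equation}\label{eq:goodj}
|\omega_j-\tau_0|+|\omega_{2j}-\tau_0|+\zeta_{2j}\le C\Xi.
\end{equation}

Let $\beta(y,y')$ be any real function on a product of two probability spaces, and let $\zeta$ be the mean distance from $|\beta|$ to $[c_3\tau,C_3\tau]$. We claim that
\begin{equation}\label{eq:es}
\|\beta\|_1-|\E\beta|\le C\bigl(2\|\beta\|_1-\|\E_y\beta\|_1-\|\E_{y'}\beta\|_1+\zeta\bigr).
\end{equation}
Indeed, after changing $\beta$ by $\zeta$ in the $L^1$ norm, we may assume that $c_3\tau\le|\beta|\le C_3\tau$ everywhere. Let $\chi$ be the indicator function of $\{\beta>0\}$. Then
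\[
\|\beta\|_1-|\E\beta|=2\min(\E\beta_+,\E(-\beta)_+)\asymp\tau\operatorname{Var}\chi,
\]
and the same holds when either variable is fixed. So (\ref{eq:es}) follows from the Efron--Stein inequality $\operatorname{Var}\chi\le\E\operatorname{Var}_y\chi+\E\operatorname{Var}_{y'}\chi$.

We apply (\ref{eq:es}) to $\beta_{K\cup K',i}$, where $K$ and $K'$ are disjoint sets of size $j$. Its two partial averages are $\beta_{K,i}$ and $\beta_{K',i}$. Averaging over $K$, $K'$ and $i$ gives
\[
\omega_{2j}-\omega_0\le C(\omega_{2j}-\omega_j+\zeta_{2j}).
\]
Together with (\ref{eq:goodj}), this proves (\ref{eq:goal}).
\end{proof}

\section{Antipodal sets}

We are now ready to prove the main result. Here $\Gamma$ consists of $(1,\dots,1)$ and its negative, so $d=n$. We write $\langle x,z\rangle=\sum_ix_iz_i=n-2d(x,z)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for every $C$. Then there is a sequence of triples $(n,r,A)$ with $r\ge p_0n$ and $\tau^2n\to\infty$, in which $A$ is critical but is not a union of two antipodal balls of radius $r$. All limits below are taken along this sequence, and we pass to subsequences freely. By (\ref{eq:phi}) and Lemma \ref{lem:ratio} we have $f_r\le|A|\le2f_r$ and $\ex(A)\le C|A|/t$.

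Let $x$ be uniform on $A$. For a fixed number $M\ge1$ set $k=\lceil M/\tau^2\rceil$, and note that $k=o(n)$. Let $K$ and $K'$ be random disjoint sets of $k$ coordinates, independent of $x$. The constants $c$ and $C$ will not depend on $M$.

We apply Lemma \ref{lem:tree} to $A$ with $h=c\tau^2n$, for which $\alpha=o(1)$. By (\ref{eq:bin1}), the mean distance from the centre in a fractional ball of mass $|A|$ is $r+O(n/t)$, so $\tau_0=\tau+O(1/t)$. Hence for large $n$ we have
\begin{equation}\label{eq:omega}
\sum_{j<k}|\omega_j-\tau|\le C/\tau.
\end{equation}

\begin{claim}\label{cl:info}
For large $n$, the mutual information $I(x_K;x_{K'}\mid K,K')$ is at most $C$.
\end{claim}

\begin{proof}
Let $a_j=\E J(b_j)$. This sequence is non-decreasing. By the chain rule for entropy and (\ref{eq:bin2}),
\[
\sum_{j<n}a_j=\log(2^n/|A|)\le(1+o(1))nJ(\tau).
\]
Hence $a_j\le(1+o(1))J(\tau)$ for all $j<2k$. On the other hand, convexity gives $a_j\ge J(\omega_j)\ge J(\tau)-C\tau|\omega_j-\tau|$. The mutual information equals $\sum_{j<k}(a_{k+j}-a_j)$, and $kJ(\tau)\le M+1$. So the claim follows from (\ref{eq:omega}).
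\end{proof}

\begin{claim}\label{cl:mass}
For large $n$ there is $z\in Q_n$ with $\PP(\langle x,z\rangle\ge t/3)\ge c$.
\end{claim}

\begin{proof}
Let $M$ be a sufficiently large constant. By (\ref{eq:omega}) and monotonicity we have $\omega_k\ge0.9\tau$. For $i\notin K$, let $z_i$ be the majority value of $x_i$ given $K$ and $x_K$. Let $\sigma$ be the average of $x_iz_i$ over $i\notin K$, so that $\E\sigma=\omega_k$. Applying Hoeffding's inequality in each subcube with $x_K$ fixed gives
\begin{equation}\label{eq:tail}
\PP(|\sigma|\ge u)\le2e^{-(n-k)u^2/2}\,2^n/|A|.
\end{equation}
Hence $\E\sigma^2\le C\tau^2$, and so $\PP(\sigma\ge0.8\tau)\ge c$.

Given $x$ and $K$, the average of $x_iz_i$ over $K'$ has mean $\sigma$ and variance at most $1/k\le\tau^2/M$. So this average is at least $0.6\tau$ with probability at least $c/2$.

Let $x'$ be an independent copy of $x$. By Claim \ref{cl:info}, the law of $(K,K',x_K,x_{K'})$ has relative entropy at most $C$ with respect to the law of $(K,K',x_K,x'_{K'})$. An event of probability $p$ under the first law therefore has probability at least $\exp(-(C+1)/p)$ under the second. Thus the average of $x'_iz_i$ over $K'$ is at least $0.6\tau$ with probability at least $c'$, where $c'>0$ does not depend on $M$. By Chebyshev's inequality, its average over all $i\notin K$ is at least $0.4\tau$ with probability at least $c'-25/M\ge c'/2$.

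Finally, choose $z_i$ for $i\in K$ uniformly at random. Then $\langle x',z\rangle\ge0.4\tau(n-k)\ge t/3$ with probability at least $c'/4$. Since $z$ is independent of $x'$, some fixed $z$ has the required property.
\end{proof}

Fix such a centre $z$ for each term of the sequence, and let $\xi=\langle x,z\rangle/t$. The argument for (\ref{eq:tail}) shows that $\E\xi^2\le C$, so we may assume that the law of $\xi$ converges to a probability measure $\nu$.

\begin{claim}\label{cl:atomic}
The measure $\nu$ is purely atomic.
\end{claim}

\begin{proof}
Let $\xi_K=(k\tau)^{-1}\sum_{i\in K}x_iz_i$, and define $\xi_{K'}$ in the same way. Each of them differs from $\xi$ by at most $1/M$ in mean square. Fix a partition of $\mathbb R$ into finitely many intervals whose endpoints are not atoms of $\nu$. Let $Y$, $Y_K$ and $Y_{K'}$ be the intervals which contain $\xi$, $\xi_K$ and $\xi_{K'}$. Since $Y$ is independent of $(K,K')$, we have
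\[
H(Y)\le I(Y_K;Y_{K'}\mid K,K')+H(Y\mid Y_K)+H(Y\mid Y_{K'}).
\]
The first term is at most $C$ by Claim \ref{cl:info}. By Fano's inequality, the other two tend to zero if we let $n\to\infty$ and then $M\to\infty$. So every such partition has entropy at most $C$ under $\nu$. If $\nu$ had a non-zero continuous part, then fine partitions would have arbitrarily large entropy.
\end{proof}

Set $R=r+\lceil t/8\rceil$, and let $w$ be the minimum of $w_R(z')$ over all centres $z'$.

\begin{claim}\label{cl:most}
We have $w=o(f_r)$ and $|A|=(2-o(1))f_r$.
\end{claim}

\begin{proof}
By Claim \ref{cl:atomic}, $\nu$ is singular with respect to Lebesgue measure. So there is $a\in(1/10,1/5)$ with $\nu([a-\eta,a+\eta])=o(\eta)$ as $\eta\to0$. The condition $|\xi-a|\le\eta$ corresponds to $\eta t+O(1)$ consecutive values of $d(x,z)$. Letting $\eta$ tend to zero slowly enough and averaging over these values, we find $j$ with
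\[
(n-2j)/t=a+o(1)\qquad\text{and}\qquad u_{j+2}-u_j=o(f_r/t).
\]
Lemma \ref{lem:cut} gives $\Phi(U_j)=o(f_r/t)$, and Claim \ref{cl:mass} gives $u_j\ge cf_r$. Hence $u_j=(1-o(1))f_r$ by Lemma \ref{lem:ratio}. By (\ref{eq:phi}) and Proposition \ref{prop:stable}, all but $o(f_r)$ points of $U_j$ lie in one ball of radius $R$. Since $|A|\le2f_r$, the claim follows.
\end{proof}

We now show that $w=0$ for large $n$. Suppose not, and from now on use a centre for which $w_R=w$. Write $2w=f_re^{-\Lambda}$. Then $\Lambda\to\infty$ by Claim \ref{cl:most}, and $\Lambda\le n\le t^2$. If $j\ge R$ and $j+2<n/2$, then Lemmas \ref{lem:cut} and \ref{lem:ratio} applied to $W_{j+2}$ give
\[
w_j-w_{j+2}\ge c\sqrt\Lambda\,w_{j+2}/t.
\]
Hence $w_{R'}\le e^{-c\sqrt\Lambda}w$, where $R'=R+2\lceil t/16\rceil$.

By averaging, there is $j$ with $R'\le j<R'+2\lceil t/16\rceil$ and $w_j-w_{j+2}\le16w_{R'}/t$. Note that $j+2<r+t/2=n/2$, and that $u_j\ge f_r/2$ by Claim \ref{cl:most}. By Lemma \ref{lem:cut}, the set $U_j$ satisfies the conditions of Proposition \ref{prop:stable} with $\theta=Ce^{-\Lambda-c\sqrt\Lambda}$. So there is $z'$ with
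\[
w_R(z')\le w_j+|U_j\setminus B(z',R)|\le w_{R'}+C\theta\log(1/\theta)f_r\le C\Lambda e^{-c\sqrt\Lambda}\,w.
\]
This is less than $w$ for large $n$, which contradicts the definition of $w$.

Thus $A=U_R\cup(-U_R)$ for a suitable centre, and $\Phi(U_R)\le0$ by Lemma \ref{lem:cut}. By (\ref{eq:phi}) we have $|U_R|=f_r$ and $\ex(U_R)=0$. Letting $\theta\to0$ in Proposition \ref{prop:stable} shows that $U_R$ is a ball of radius $r$. This contradicts the choice of $A$, and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:band}]
Suppose that $|N(A)|\le2^n-2f_r$. Then the complement of $N(A)$ contains an antipodal set $D$ of size $2f_r$. Since $N(D)$ is disjoint from $A$, we have $|N(D)|\le2f_{r+1}$. By Theorem \ref{thm:main}, $D=B(z,r)\cup B(-z,r)$ for some $z$, and comparing sizes shows that $A$ is the complement of $N(D)$. This is the set in the statement, and its neighbourhood has size exactly $2^n-2f_r$.
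\end{proof}

\end{document}
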